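\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathcal H_\alpha}
\newcommand{\SL}{\mathscr L}
\newcommand{\DD}{\mathcal D}
\newcommand{\mm}{\mathsf m}
\newcommand{\ai}{\mathsf a}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Oseen vortices: exact asymptotics]{Exact resolvent, spectral and semigroup asymptotics for Oseen vortices operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar Navier--Stokes equation linearized at an Oseen vortex of large circulation $\alpha$, on the orthogonal complement of the kernel of its skew-adjoint part. We find the best constant in the $\alpha^{1/3}$ resolvent estimate and compute the least damped eigenvalues up to exponentially small errors. In particular the spectral bound is $\Sigma(\alpha)=\sqrt{\alpha/16\pi}+O(\alpha^{-1/2})$. We also show that the norm of the semigroup is comparable to $\exp(-\Sigma(\alpha)\int_0^t\sqrt{\tanh(\tau/2)}\,d\tau)$, uniformly in $t\ge0$ and in large $\alpha$.
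\end{abstract}
\keywords{Oseen vortex, pseudospectrum, enhanced dissipation, complex dilation}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The origin of the problem}
In self-similar variables, the vorticity of a viscous incompressible fluid filling the plane obeys
$$\partial_tw+(K_{BS}*w)\cdot\nabla w=\Delta w+\tfrac12x\cdot\nabla w+w,\qquad K_{BS}(x)=\frac{x^\perp}{2\pi|x|^2}.$$
The multiples $\alpha G$ of $G(x)=(4\pi)^{-1}e^{-|x|^2/4}$ are equilibria, the \emph{Oseen vortices}. Gallay and Wayne \cite{GW} showed that every solution with integrable initial vorticity converges to one of them. Linearizing at $\alpha G$ and conjugating by $G^{1/2}$ leads to the equation $\partial_t\omega+\Ha\omega=0$ in $L^2(\R^2)$, where
\begin{gather*}
\Ha=-\Delta+\frac{|x|^2}{16}-\frac12+\alpha M,\\
M\omega=(K_{BS}*G)\cdot\nabla\omega-\tfrac12G^{1/2}x\cdot\big(K_{BS}*(G^{1/2}\omega)\big).
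\end{gather*}
The domain is $D=\{\omega\in H^2(\R^2);\ |x|^2\omega\in L^2(\R^2)\}$. Since $M$ is skew-adjoint, $\Ha$ generates a contraction semigroup, and it has compact resolvent. The kernel of $M$ is spanned by the radial functions and by $x_1G^{1/2}$, $x_2G^{1/2}$ \cite{Mae}. Its orthogonal complement is invariant, and there fast rotation speeds up the decay. We determine by how much, as $\alpha\to+\infty$.

\subsection{About the fast rotation limit}
For $\Ha$ restricted to $(\ker M)^\perp$, let $\Sigma(\alpha)$ be the smallest real part of an eigenvalue, and let $\Psi(\alpha)^{-1}$ be the supremum of the norm of the resolvent on $i\R$. Computations of Prochazka and Pullin \cite{PP} suggested that $\Sigma$ grows like $\alpha^{1/2}$. Maekawa \cite{Mae} proved that it tends to infinity, and Gallagher, Gallay and Nier \cite{GGN} obtained rates for a one-dimensional model.

The first rate for $\Ha$ itself is due to Deng \cite{Deng}:
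\begin{equation}\label{deng}
\|(\Ha-i\lambda)\omega\|\ge c\,\alpha^{1/3}\big\||D_\theta|^{1/3}\omega\big\|,\qquad\lambda\in\R,
\end{equation}
for functions $\omega$ containing only angular modes $|k|\ge k_0$, with $k_0$ large enough. Li, Wei and Zhang \cite{LWZ} extended \eqref{deng} to the whole of $(\ker M)^\perp$ and settled a conjecture of Gallay by proving
\begin{equation}\label{lwz}
c\,\alpha^{1/3}\le\Psi(\alpha)\le C\alpha^{1/3},\qquad\Sigma(\alpha)\ge c\,\alpha^{1/2}.
\end{equation}
Gallay \cite{Ga18} applied \eqref{lwz} to the nonlinear problem. Together with Wei's version of the Gearhart--Pr\"uss theorem \cite{Wei}, \eqref{lwz} gives
\begin{equation}\label{known}
\|e^{-t\Ha}\|_{\mathcal L((\ker M)^\perp)}\le Ce^{-c\alpha^{1/3}t},
\end{equation}
see \cite[Proposition 4.1]{DG}. To our knowledge these are the best results available. They do not identify the constants, they give no upper bound for $\Sigma(\alpha)$, and they do not say how the decay passes from the rate $\alpha^{1/3}$ to the rate $\alpha^{1/2}$. This paper answers these three questions.

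\section{Statement of the results}

\subsection{The theorems}
For $|k|\ge2$, let $Y_k\subset L^2(\R^2)$ be the space of functions of the form $\omega_k(r)e^{ik\theta}$. For $k=\pm1$ we require in addition orthogonality to $re^{-r^2/8}e^{ik\theta}$. These spaces are invariant under $\Ha$. For $k_0\ge1$ put
$$Z_{k_0}=\bigoplus_{|k|\ge k_0}Y_k .$$
Thus $Z_1=(\ker M)^\perp$, and for $k_0\ge2$ we recover the spaces of \cite{Deng}. Let $\Sigma_{k_0}(\alpha)$ and $\Psi_{k_0}(\alpha)$ be defined like $\Sigma(\alpha)$ and $\Psi(\alpha)$, with $Z_{k_0}$ in place of $Z_1$. The operator $|D_\theta|^{1/3}$ is multiplication by $|k|^{1/3}$ on $Y_k$.

The best constant in \eqref{deng} is expressed through the complex Airy operator $\mathcal A=-\partial_x^2+ix$ on $L^2(\R)$. Set
\begin{equation}\label{defm}
\ai(\mu)=\|(\mathcal A+\mu)^{-1}\|^{-1},\qquad\mm=\min_{\mu>0}\frac{\ai(\mu)}{2\sqrt\mu}.
\end{equation}
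The minimum exists and is positive (Appendix \ref{app.airy}).

\begin{thm}\label{thm.res}
There exist $C,\alpha_0$ such that for $\alpha\ge\alpha_0$, $\lambda\in\R$ and $\omega\in D\cap Z_1$,
\begin{equation}\label{res1}
\|(\Ha-i\lambda)\omega\|\ge\big(\mm-C\alpha^{-1/6}\big)\Big(\frac{\alpha}{8\pi}\Big)^{1/3}\big\||D_\theta|^{1/3}\omega\big\|.
\end{equation}
The constant $\mm$ is optimal on every $Z_{k_0}$: for fixed $k_0\ge1$,
\begin{equation}\label{res2}
\Psi_{k_0}(\alpha)=\mm\Big(\frac{k_0\alpha}{8\pi}\Big)^{1/3}+O(\alpha^{1/6}).
\end{equation}
\end{thm}

\begin{thm}\label{thm.spec}
Fix integers $k\ge1$ and $N\ge0$, and let $\nu_k=(k^2+ik\alpha/2\pi)^{1/2}$, with $\Re\nu_k>0$. There is $c>0$ such that, for large $\alpha$, the spectrum of $\Ha|_{Y_k}$ in $\{\Re z\le\frac12\Re\nu_k+N+\frac12\}$ consists of $N+1$ algebraically simple eigenvalues
\begin{equation}\label{eig}
z_{k,n}=\tfrac12\nu_k+n+O(e^{-c\sqrt\alpha}),\qquad 0\le n\le N.
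\end{equation}
Moreover, for large $\alpha$,
\begin{equation}\label{sigma}
\Sigma_k(\alpha)=\Re z_{k,0}=\sqrt{\frac{k\alpha}{16\pi}}+O(\alpha^{-1/2}).
\end{equation}
\end{thm}

The decay of the semigroup is described by the function
$$J(t)=\int_0^t\sqrt{\tanh(\tau/2)}\,d\tau .$$
It satisfies $J(t)\sim\frac{\sqrt2}3t^{3/2}$ as $t\to0$, and $J(t)=t-(\frac\pi2-\log2)+O(e^{-t})$ as $t\to+\infty$.

\begin{thm}\label{thm.semi}
Fix $k_0\ge1$. There exist $C,\alpha_0$ such that for all $\alpha\ge\alpha_0$ and all $t\ge0$,
\begin{equation}\label{semi}
C^{-1}e^{-\Sigma_{k_0}(\alpha)J(t)}\le\|e^{-t\Ha}\|_{\mathcal L(Z_{k_0})}\le Ce^{-\Sigma_{k_0}(\alpha)J(t)}.
\end{equation}
\end{thm}

This determines the size of the resolvent between the imaginary axis and the spectrum.

\begin{coro}\label{coro}
Fix $k_0\ge1$, write $\Sigma=\Sigma_{k_0}(\alpha)$, and let $I(\eta)=2\int_0^\eta\artanh(t^2)\,dt$. For large $\alpha$ and $0<\mu\le\Sigma-1$,
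$$C^{-1}\alpha^{-1/2}e^{\Sigma I(\mu/\Sigma)}\le\sup_{\lambda\in\R}\|(\Ha-\mu-i\lambda)^{-1}\|_{\mathcal L(Z_{k_0})}\le C(\log\alpha)\,e^{\Sigma I(\mu/\Sigma)}.$$
In particular, in this range the resolvent is polynomially bounded in $\alpha$ on the line $\Re z=\mu(\alpha)$ if and only if $\mu(\alpha)=O((\alpha\log\alpha)^{1/3})$.
\end{coro}

\subsection{Comments}
\subsubsection{The time scales}
For small $t$ and $k_0=1$, the exponent in \eqref{semi} is close to $\frac13(\alpha/8\pi)^{1/2}t^{3/2}$. The decay thus starts at $t\sim\alpha^{-1/3}$, as in \eqref{known}, but it then accelerates and reaches a rate of order $\alpha^{1/2}$ at times of order one.

\subsubsection{The method}
We follow the solution along the complex dilation $r^2\mapsto e^{i\phi}r^2$, with an angle $\phi$ that depends on time and vanishes at both ends of the time interval. For the best choice of $\phi$, the energy estimate gives the exact exponent. An explicit wave packet then provides the lower bound and removes the remaining loss in the upper bound.

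\subsubsection{The nonlocal term}
For $k=1$ we remove it with the wave operator of \cite{LWZ}. For $k\ge2$ we need a positivity estimate that holds up to the angle $\pi/4$ and is sharp at infinity (Lemma \ref{lem.pos}). A maximum principle reduces it to an inequality in one variable.

\subsubsection{Borrowed ideas}
Dilation analyticity goes back to \cite{AC}. Its use for $\Ha$ with a fixed angle, and the splitting of the rotated nonlocal kernel into two kernels of definite sign, come from \cite[Section 6]{LWZ}. Time-dependent complex deformations are familiar for Fokker--Planck and quadratic operators \cite{HSS,AV}. Comparison with $\mathcal A$ by localization is standard for local operators \cite{Hel,AS}. Formal predictions of the eigenvalues from the behaviour of the potential at infinity are discussed in \cite{GGN,Ga12,Ga18}; for \eqref{eig} we claim the proof, not the prediction. We do not use the estimates \eqref{deng} or \eqref{lwz}.

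\subsubsection{Limitations}
The results are linear. The constants in Theorems \ref{thm.spec} and \ref{thm.semi} depend on $k,N,k_0$, and we do not claim that the remainder in \eqref{res2} is optimal.

\section{The proof}

\subsection{First reductions}\label{sec.red}
Complex conjugation exchanges $Y_k$ and $Y_{-k}$, so we take $k\ge1$. We work in $L^2(\R_+;dr)$, with an inner product linear in the first variable, and write
$$\beta=\beta_k=\frac{k\alpha}{8\pi},\qquad s=\frac{r^2}4,\qquad\sigma(s)=\frac{1-e^{-s}}s,\qquad A_k=-\partial_r^2+\frac{k^2-1/4}{r^2}.$$
Hardy's inequality gives $A_k\ge k^2/r^2$. The inverse $K_k$ of $A_k$ has kernel $\frac1{2k}\sqrt{rr'}\min(r/r',r'/r)^k$. Until the end of Section \ref{sec.axis}, constants are independent of $k$ unless we say otherwise.

By \cite[Section 3.1]{Deng}, after multiplication by $r^{1/2}$ the operator $\Ha$ acts on the $k$-th mode as
$$A_k+\frac s4-\frac12+i\beta\big(\sigma(s)-e^{-s/2}K_ke^{-s/2}\big).$$
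For $k=1$ we use the following result of \cite[Section 4.1]{LWZ}: the restriction $\Ha|_{Y_1}$ is unitarily equivalent to
$$A_1+\frac s4-\frac12+f(s)+i\beta\sigma(s),\qquad f=\frac{2s^3}{E^2}-\frac{s(3-2s)}E,\quad E=e^s-1-s,$$
with the same domain as $A_3+s/4$.

The function $E$ has no zero $s=x+iy$ with $x>0$ and $|y|\le x$, because there $|e^s|^2>1+2x+2x^2\ge|1+s|^2$. It has no small or large zero in $|\arg s|\le\pi/3$ either, apart from $s=0$. So it does not vanish in a sector $\mathcal S=\{\zeta\ne0;\ |\arg\zeta|<\phi_0\}$ with $\pi/4<\phi_0<\pi/3$, nor on its sides. In $\mathcal S$ we have $|f(s)|\le C|s|^{-1}e^{-|s|/4}$, and $f(s)-2/s$ is bounded. Note that $A_1+2/s=A_3$. For $\zeta\in\mathcal S$ we put
\begin{align*}
&\ell=3,\quad q(s)=f(s)-2/s,\quad N(\zeta)=0&&\text{if }k=1,\\
&\ell=k,\quad q=0,\quad N(\zeta)=\zeta e^{-\zeta s/2}K_ke^{-\zeta s/2}&&\text{if }k\ge2,
\end{align*}
and
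\begin{equation}\label{Hzeta}
H(\zeta)=\zeta^{-1}A_\ell+\frac{\zeta s}4-\frac12+q(\zeta s)+i\beta B(\zeta),\qquad B(\zeta)=\sigma(\zeta s)-N(\zeta).
\end{equation}
Then $\ell\ge2$, and $\Ha|_{Y_k}$ is unitarily equivalent to $H=H_k:=H(1)$.

Since $\|r^{-1}K_kr^{-1}\|\le k^{-2}$, the family $B(\zeta)$ is holomorphic and uniformly bounded in $\mathcal S$. Hence $H(\zeta)$ is a holomorphic family of type (B) of m-sectorial operators with compact resolvent. The form domain is $\mathcal Q=\{u\in H_0^1(\R_+);\ ru\in L^2\}$. Let $\DD=-i(r\partial_r+\frac12)$, and for $\varrho>0$ let
$$U(\varrho)=\exp\big(\tfrac i2(\log\varrho)\DD\big),\qquad U(\varrho)u(r)=\varrho^{1/4}u(\varrho^{1/2}r).$$
We have $U(\varrho)H(\zeta)U(\varrho)^{-1}=H(\varrho\zeta)$, and likewise for $B$. By the argument of \cite{AC}, the eigenvalues of $H(\zeta)$ and their algebraic multiplicities do not depend on $\zeta$.

The following estimate is proved in Appendix \ref{app.pos}.

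\begin{lem}\label{lem.pos}
There exist $c_0,C_0>0$ such that for all $k\ge1$, $0\le\phi\le\pi/4$ and $u\in L^2$,
$$-\Im\langle B(e^{i\phi})u,u\rangle\ge\sin\phi\int_0^\infty V(s)|u|^2dr,$$
where $V(s)=\max\{c_0\min(s,s^{-1}),\ \frac s2-C_0s^2,\ s^{-1}-C_0s^{-3}\}$.
\end{lem}

\subsection{A time-dependent dilation}\label{sec.dil}
We allow an auxiliary parameter $\Lambda\ge0$ and put $H^\Lambda(\zeta)=H(\zeta)+\Lambda\zeta s/4$, $H^\Lambda=H^\Lambda(1)$. It is zero except in Section \ref{sec.axis}. A \emph{path} is a continuous, piecewise $C^1$ function $\phi:[0,T]\to[0,\pi/4]$ with $\phi(0)=\phi(T)=0$. To a path we associate the operators
$$\SL_\tau=H^\Lambda(e^{i\phi(\tau)})+\tfrac12\phi'(\tau)\DD .$$
Let $\mathcal E$ be the dense space of vectors with bounded spectral support for $\DD$.

\begin{lem}\label{lem.frame}
For $u\in\mathcal E$ there is $v\in C([0,T];L^2)$, piecewise $C^1$ on $(0,T]$, such that $v(\tau)\in D(H^\Lambda(e^{i\phi(\tau)}))\cap D(\DD)$ for $\tau>0$ and
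$$v'+\SL_\tau v=0,\qquad v(0)=u,\qquad v(T)=e^{-TH^\Lambda}u.$$
\end{lem}

\begin{proof}
The map $\varrho\mapsto U(\varrho)u$ extends holomorphically to $\mathcal S$. Put $F(\tau,\zeta)=e^{-\tau H^\Lambda(\zeta)}U(\zeta)u$. This function is continuous on $[0,\infty)\times\mathcal S$, and jointly holomorphic for $\tau>0$ \cite[Chapter IX, \S2]{Kato}. It satisfies $F(\tau,\varrho\zeta)=U(\varrho)F(\tau,\zeta)$. Differentiating at $\varrho=1$ shows that $F\in D(\DD)$ and $\zeta\partial_\zeta F=\frac i2\DD F$. Take $v(\tau)=F(\tau,e^{i\phi(\tau)})$.
\end{proof}

Let $R[w]=\Re\langle\SL_\tau w,w\rangle$, regarded as a quadratic form on $\mathcal Q$. It depends on $\tau$ only through the two numbers $\phi$ and $\phi'$. We shall always have
$$\kappa^2:=(1+\Lambda)\cos^2\phi-\phi'^2\ge0 .$$
Put $\tilde w=\exp\big(i\phi'r^2/(8\cos\phi)\big)w$. Then
$$\cos\phi\,\|\partial_rw\|^2+\frac{\phi'}2\Im\langle r\partial_rw,w\rangle=\cos\phi\,\|\partial_r\tilde w\|^2-\frac{\phi'^2}{16\cos\phi}\|rw\|^2 .$$
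Since $|\tilde w|=|w|$, Lemma \ref{lem.pos} gives $R[w]\ge\langle S\tilde w,\tilde w\rangle$, where
\begin{equation}\label{S}
S=\cos\phi\,A_\ell+\frac{\kappa^2s}{4\cos\phi}+\beta\sin\phi\,V(s)+\Re q(e^{i\phi}s)-\frac12 .
\end{equation}

\begin{lem}\label{lem.rate}
With an absolute constant $C$, we have $R\ge\min(\kappa,\cos\phi)\sqrt{\beta\tan\phi}-C$.
\end{lem}

\begin{proof}
If $C_1$ is large enough, then $V\ge1/X$ with $X=s+C_1+4/s$. Also $A_\ell\ge1/s$, and $q$ is bounded. With $\kappa_0=\min(\kappa,\cos\phi)$ we get
$$S\ge\frac{\kappa_0^2}{4\cos\phi}\,(X-C_1)+\frac{\beta\sin\phi}X-C\ge\kappa_0\sqrt{\beta\tan\phi}-C'.\qedhere$$
\end{proof}

For $\Lambda=0$ this suggests maximizing $\int_0^T\kappa\sqrt{\tan\phi}\,d\tau$. The Euler--Lagrange equation leads to the following path, which we call the \emph{optimal path}:
\begin{equation}\label{path}
\phi=\arctan p,\qquad p(\tau)=\frac{\cosh(T/2)-\cosh(\tau-T/2)}{\sinh(T/2)}.
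\end{equation}
Put $y=\sqrt{\tanh(T/2)}$, so that $T=2\artanh(y^2)$ and $J(T)=2(\artanh y-\arctan y)$. We have $0\le p\le\tanh(T/4)<y$, $|p'|\le1$, $p'(0)=-p'(T)=1$, and
\begin{equation}\label{ode}
p''=p-y^{-2},\qquad p'^2=1+p^2-2py^{-2},\qquad\kappa=\frac{\sqrt{2p}}{y(1+p^2)}\le\cos\phi .
\end{equation}
Define
$$\gamma=\frac{1+i}y,\qquad a(\tau)=\frac{\gamma+ip'}{1+ip}.$$
From \eqref{ode} and $\gamma^2=2iy^{-2}$ one obtains
\begin{equation}\label{ric}
a'=\frac{1-a^2}2,\qquad\Re a=\frac{1+p}{y(1+p^2)}+p\phi'>0,\qquad\Im a=\frac{1-p}{y(1+p^2)}+\phi'.
\end{equation}
In particular $(\log(1+a))'=(1-a)/2$, so that
$$\int_0^Ta\,d\tau=T-2\log\frac{1-iy}{1+y}=2\artanh y+2i\arctan y .$$
Since $\phi'$ and $p\phi'$ have zero integral, this reads
\begin{equation}\label{ints}
\int_0^T\frac{1+p}{y(1+p^2)}\,d\tau=2\artanh y,\qquad\int_0^T\frac{1-p}{y(1+p^2)}\,d\tau=2\arctan y .
\end{equation}
Hence $\int_0^T\kappa\sqrt p\,d\tau=J(T)/\sqrt2$. Lemmas \ref{lem.frame} and \ref{lem.rate} now give the following bound.

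\begin{prop}\label{prop.up}
There is an absolute constant $C$ such that for all $k\ge1$, $\alpha>0$ and $T>0$,
$$\|e^{-TH_k}\|\le\exp\big(-\sqrt{\beta_k/2}\,J(T)+CT\big).$$
In particular the spectrum of $H_k$ lies in $\{\Re z\ge\sqrt{\beta_k/2}-C\}$.
\end{prop}

\subsection{The imaginary axis}\label{sec.axis}

\begin{prop}\label{prop.axis}
There exist $C,\beta_*$ such that for $k\ge1$, $\beta=\beta_k\ge\beta_*$, $\lambda\in\R$ and $u\in D(H)$,
\begin{equation}\label{axis}
\|(H-i\lambda)u\|\ge(\mm\beta^{1/3}-C\beta^{1/6})\|u\|.
\end{equation}
For fixed $k$ and large $\beta$, there exist $\lambda\in\R$ and $u\ne0$ with $\|(H-i\lambda)u\|\le(\mm\beta^{1/3}+C\beta^{1/6})\|u\|$.
\end{prop}

\begin{proof}
Let $P=H-i\lambda$, $r_\beta=\beta^{1/6}$ and $L=\beta^{-1/12}$. To prove \eqref{axis} we may assume $\|u\|=1$ and $\|Pu\|\le\mm\beta^{1/3}$. Taking the real part of $\langle Pu,u\rangle$ and using $A_\ell+s/4\ge k/2$, we get
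\begin{equation}\label{apriori}
\|\partial_ru\|^2\le C\beta^{1/3},\qquad k\le C\beta^{1/3}.
\end{equation}
We first estimate $\|Pw\|$ for three kinds of localized functions $w\in D(H)$. A small absolute constant $\delta$ is chosen in the first two cases.

\smallskip\noindent\emph{Case 1: $w$ is supported in $r\le2\delta r_\beta$.}
Let $\Lambda\ge1$ and $\sqrt\Lambda\,T\le3$, and use the path $\phi=\frac12\sqrt\Lambda\min(\tau,T-\tau)$. Then $\kappa\ge\cos\phi$, so Lemmas \ref{lem.frame} and \ref{lem.rate} give
$$\|e^{-TH^\Lambda}\|\le\exp\big(-c\beta^{1/2}\Lambda^{1/4}T^{3/2}+CT\big).$$
This is at most $1/2$ for $T=C_2\Lambda^{-1/6}\beta^{-1/3}$, where $C_2$ is an absolute constant and $\beta$ is large in terms of $\Lambda$. As $H^\Lambda$ is accretive, it follows that
$$\|(H^\Lambda-i\lambda)^{-1}\|\le\int_0^\infty\|e^{-tH^\Lambda}\|\,dt\le2T.$$
Fix $\Lambda$ so that $(2T)^{-1}\ge(\mm+1)\beta^{1/3}$, and require $\Lambda\delta^2\le4$. Then $\|\Lambda sw/4\|\le\beta^{1/3}\|w\|$, and therefore $\|Pw\|\ge\mm\beta^{1/3}\|w\|$.

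\smallskip\noindent\emph{Case 2: $w$ is supported in $r\ge r_\beta/\delta$.}
Here $\Re\langle Pw,w\rangle\ge(\beta^{1/3}/(16\delta^2)-C)\|w\|^2$. For $\delta$ small we obtain again $\|Pw\|\ge\mm\beta^{1/3}\|w\|$. We now fix $\delta$.

\smallskip\noindent\emph{Case 3: $w$ is supported in $|r-r_1|\le L$, with $r_1\in[\delta r_\beta,2r_\beta/\delta]$.}
We have
\begin{equation}\label{tail}
\|N(1)\mathbf 1_{r\ge\delta r_\beta/2}\|+\|\mathbf 1_{r\ge\delta r_\beta/2}N(1)\|\le Ce^{-c\beta^{1/3}},
\end{equation}
and $\sigma-4/r^2$ is equally small on the support of $w$. Freeze the real potential at $r_1$ and linearize $4\beta/r^2$. By \eqref{apriori} the error is $O(1+r_\beta L+k^2r_\beta^{-3}L+\beta r_\beta^{-4}L^2)=O(\beta^{1/6})$. Thus, for some $\lambda_1\in\R$ and $b=8\beta r_1^{-3}$,
\begin{equation}\label{local}
Pw=\Big(-\partial_r^2-ib(r-r_1)+\frac{r_1^2}{16}+\frac{\ell^2-1/4}{r_1^2}+i\lambda_1\Big)w+O(\beta^{1/6}\|w\|).
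\end{equation}
Put $\mu=r_1^4/(64\beta^{2/3})$. Then $b^{2/3}=\beta^{1/3}/(2\sqrt\mu)$ and $r_1^2/16=\mu b^{2/3}$. By an affine change of variable, the operator in parentheses is unitarily equivalent on $L^2(\R)$ to $b^{2/3}(\mathcal A+\mu')$ with $\mu'\ge\mu$. As $\ai$ is nondecreasing, $\|Pw\|\ge(\mm\beta^{1/3}-C\beta^{1/6})\|w\|$.

\smallskip
Now take a finite real partition of unity $\sum\chi_j^2=1$ on $\R_+$, with bounded overlap and $|\chi_j^{(n)}|\le CL^{-n}$ for $n\le2$. We choose it so that the first function is as in Case 1 and equals $1$ for $r\le\delta r_\beta$, the last is as in Case 2, and the others are as in Case 3. By \eqref{tail}, the commutators $[\beta N(1),\chi_j]$ are exponentially small. Moreover $\sum\chi_j[-\partial_r^2,\chi_j]=\sum\chi_j'^2$. Expanding $P\chi_ju=\chi_jPu+[P,\chi_j]u$, we find
$$\sum_j\|P\chi_ju\|^2\le\|Pu\|^2+C\big(L^{-2}\|Pu\|+L^{-2}\|\partial_ru\|^2+L^{-4}\big)\le\|Pu\|^2+C\beta^{1/2}.$$
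The left side is at least $(\mm\beta^{1/3}-C\beta^{1/6})^2$, and \eqref{axis} follows.

For the last assertion, choose $r_1$ so that $\mu$ attains the minimum in \eqref{defm}, and $\lambda$ so that $\lambda_1=0$. There is a Schwartz function $\psi\neq0$ with $\|(\mathcal A+\mu)\psi\|=\ai(\mu)\|\psi\|$ (Appendix \ref{app.airy}). Take $u=\chi((r-r_1)/L)\,\psi(-b^{1/3}(r-r_1))$, where $\chi\in C_0^\infty(-1,1)$ equals $1$ near $0$. Since $b^{1/3}L\ge c\beta^{1/12}$, the cutoff produces errors smaller than any power of $\beta^{-1}$. The term $(\ell^2-1/4)/r_1^2$ is bounded, so \eqref{local} gives the claim.
\end{proof}

\subsection{The least damped eigenvalues}\label{sec.eig}
From now on $\Lambda=0$, $k$ is fixed and $\beta$ is large. We write $\nu=\nu_k=(k^2+4i\beta)^{1/2}=\nu_R+i\nu_I$. Both $\nu_R$ and $\nu_I$ are equal to $\sqrt{2\beta}+O(\beta^{-1/2})$.

\subsubsection{The potential well}
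\begin{lem}\label{lem.well}
Suppose $\pi/8\le\phi\le\pi/4$ and $1/2\le\kappa\le\cos\phi$. Put $p=\tan\phi$ and $r_0^2=8\sqrt{\beta\sin\phi\cos\phi}/\kappa$. For every fixed $d>0$, as $\beta\to\infty$ and uniformly in $\phi,\kappa$,
\begin{equation}\label{well}
S\ge\kappa\sqrt{\beta p}-\frac12-\cos\phi\,\partial_r^2+\frac{\kappa^2}{4\cos\phi}\min\big((r-r_0)^2,d^2\big)-o(1).
\end{equation}
Moreover, for all orthonormal $w_1,w_2\in\mathcal Q$,
\begin{equation}\label{two}
R[w_1]+R[w_2]\ge2\kappa\sqrt{\beta p}+2\kappa-1-o(1).
\end{equation}
\end{lem}

\begin{proof}
We compare the potentials pointwise. If $s\ge\beta^{2/5}$, then $\beta V\ge\beta/s-o(1)$ and $q(e^{i\phi}s)=o(1)$. In this region it suffices to note that
$$\frac{\kappa^2s}{4\cos\phi}+\frac{\beta\sin\phi}s=\kappa\sqrt{\beta p}+\frac{\kappa^2}{16\cos\phi}\Big(r-\frac{r_0^2}r\Big)^2 .$$
Indeed, $r-r_0^2/r$ is increasing, and equals $2(r-r_0)+o(1)$ for $|r-r_0|\le d$.

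Next choose $s_1>0$ so that $V\ge2s/5$ for $s\le s_1$. For $s_1\le s\le\beta^{2/5}$ we have $\beta V\ge c\beta^{3/5}$. For $s\le s_1$, since $\ell\ge2$, the potential of $S$ is at least
$$\frac{15\cos\phi}{16s}+\frac25\beta s\sin\phi-C\ge\sqrt{\tfrac32\beta\sin\phi\cos\phi}-C\ge\sqrt{\tfrac32}\,\kappa\sqrt{\beta p}-C.$$
In both regions \eqref{well} holds with room to spare.

Extend functions by zero to $\R$. As $d\to\infty$, the first two min-max values of $-\cos\phi\,\partial_x^2+\frac{\kappa^2}{4\cos\phi}\min(x^2,d^2)$ increase to those of the harmonic oscillator, namely $\kappa/2$ and $3\kappa/2$. By scaling, the convergence is uniform in our parameters. Since $\tilde w_1,\tilde w_2$ are orthonormal, Ky Fan's minimum principle gives \eqref{two}.
\end{proof}

\subsubsection{A solvable model}
Consider the differential expression and the functions
$$H^0(\zeta)=\zeta^{-1}\Big(-\partial_r^2+\frac{\nu^2-1/4}{r^2}\Big)+\frac{\zeta s}4-\frac12,\qquad\varphi_b=r^{\nu+1/2}e^{-bs/2},$$
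where $b_R:=\Re b>0$. Direct computation gives
\begin{gather}
H^0(\zeta)\varphi_{a\zeta}=\Big(\frac{a(\nu+1)-1}2+\frac{(1-a^2)\zeta s}4\Big)\varphi_{a\zeta},\label{model}\\
\|\varphi_b\|^2=2\cdot4^{\nu_R}\,\Gamma(\nu_R+1)\,b_R^{-\nu_R-1},\label{norm}\\
\frac{\|s^{-1}e^{-s/5}\varphi_b\|^2}{\|\varphi_b\|^2}=\frac{b_R^2}{\nu_R(\nu_R-1)}\Big(1+\frac2{5b_R}\Big)^{1-\nu_R}.\label{small}
\end{gather}
The difference $H(\zeta)-H^0(\zeta)$ is the sum of $-i\beta e^{-\zeta s}/(\zeta s)$ and either $f(\zeta s)$ or $-i\beta N(\zeta)$. So for $0\le\phi\le\pi/4$,
\begin{equation}\label{diff}
\|(H(e^{i\phi})-H^0(e^{i\phi}))w\|\le C\beta\|s^{-1}e^{-s/4}w\|.
\end{equation}

\begin{prop}\label{prop.eig}
The assertion of Theorem \ref{thm.spec} on the spectrum of $\Ha|_{Y_k}$ holds.
\end{prop}

\begin{proof}
Let $\zeta_0=e^{i\pi/4}$ and $P_\beta=H(\zeta_0)-\nu/2$. By Section \ref{sec.red}, it suffices to study $P_\beta$. We use the variable $x=r-r_0$, where $r_0^2=8\sqrt\beta$, and extend functions by zero to $\R$. Apply \eqref{well} with $\phi=\pi/4$ and $\phi'=0$. For each $d$, and $\beta$ large in terms of $d$, we get
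\begin{equation}\label{coerc}
\Re\langle(P_\beta+1)u,u\rangle\ge\frac1{\sqrt2}\int\Big(|\partial_xu|^2+\frac14\min(x^2,d^2)|u|^2\Big)dx.
\end{equation}
On the other hand, $i\zeta_0^{-1}=\zeta_0$, and $r^2/16+4\beta/r^2=\sqrt\beta+x^2/4+o(1)$ for bounded $x$. Together with \eqref{diff}, this shows that for $\chi\in C_0^\infty(\R)$,
\begin{equation}\label{strong}
P_\beta^*\chi\to P_\infty^*\chi\ \text{ in }L^2,\qquad P_\infty=-\zeta_0^{-1}\partial_x^2+\frac{\zeta_0x^2}4-\frac12 .
\end{equation}
The complex harmonic oscillator $P_\infty$ has compact resolvent, and its spectrum consists of the algebraically simple eigenvalues $0,1,2,\dots$ \cite[Chapter 14]{Hel}.

Let $\beta\to\infty$ along a sequence and let $h_\beta\rightharpoonup h$ weakly in $L^2(\R)$. By \eqref{coerc}, the sequence $u_\beta=(P_\beta+2)^{-1}\mathbf 1_{r>0}h_\beta$ is precompact in $L^2$, and its limit points lie in the form domain of $P_\infty$. By \eqref{strong} they all equal $(P_\infty+2)^{-1}h$. Since $(P_\infty+2)^{-1}$ is compact, it follows that $(P_\beta+2)^{-1}\mathbf 1_{r>0}$ converges to it in norm.

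Normalized eigenfunctions $u_\beta$ of $P_\beta$ with eigenvalues $\Re z_\beta\le N+\frac12$ are precompact too, by \eqref{coerc}. The identity $z_\beta\langle u_\beta,\chi\rangle=\langle u_\beta,P_\beta^*\chi\rangle$ then shows that $z_\beta$ stays bounded. So for large $\beta$ the spectrum of $P_\beta$ in $\{\Re z\le N+\frac12\}$ consists of simple eigenvalues $z_n=n+o(1)$, $0\le n\le N$. The resolvent is uniformly bounded on the circles $|z-n|=\frac14$, and hence so are the Riesz projections $\Pi_n$.

To estimate $z_n-n$, let $\psi_n=L_n^{(\nu)}(\zeta_0s)\varphi_{\zeta_0}$, where $L_n^{(\nu)}$ is the Laguerre polynomial. Laguerre's equation gives $H^0(\zeta_0)\psi_n=(\frac\nu2+n)\psi_n$. The coefficients of $L_n^{(\nu)}$ are $O(\beta^{n/2})$, and the leading one has modulus $1/n!$. In the variable $s$, the normalized measure $|\varphi_{\zeta_0}|^2dr$ is a Gamma law of rate $2^{-1/2}$. For this law a monic polynomial of degree $n$ has squared norm at least $2^nn!\,(\nu_R+1)\cdots(\nu_R+n)$, the value for the orthogonal polynomial. Hence $\|\psi_n\|\ge c\|\varphi_{\zeta_0}\|$. By \eqref{diff} and \eqref{small},
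$$\|(P_\beta-n)\psi_n\|\le Ce^{-c\sqrt\beta}\|\psi_n\|.$$
The contour integral for $\Pi_n$ now gives $\|\psi_n-\Pi_n\psi_n\|\le Ce^{-c\sqrt\beta}\|\psi_n\|$. Finally $(z_n-n)\Pi_n\psi_n=\Pi_n(P_\beta-n)\psi_n$, so $|z_n-n|\le Ce^{-c\sqrt\beta}$.
\end{proof}

\subsection{The norm of the semigroup}\label{sec.semi}
We write $A\asymp B$ when $A/B$ stays between two positive constants depending only on $k$. Let $z=z_{k,0}$.

\begin{prop}\label{prop.semi}
For large $\beta$ and all $T\ge0$, we have $\|e^{-TH}\|\asymp e^{-J(T)\Re z}$.
\end{prop}

\begin{proof}
Let $T\ge\beta^{-1/3}$ and use the optimal path \eqref{path}. Smaller times are treated in Step 3.

\smallskip\noindent\emph{Step 1: a wave packet and its dual.}
With $a$ as in \eqref{ric}, put $b=ae^{i\phi}=(\gamma+ip')\cos\phi$, so that $b_R=y^{-1}\cos\phi$. Let
$$v^0(\tau)=\exp\Big(\frac12\int_0^\tau\big(1-(\nu+1)a\big)+\frac i2(\nu+1)\phi(\tau)\Big)\varphi_{b(\tau)} .$$
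By \eqref{model}, \eqref{ric} and $\DD\varphi_b=-i(\nu+1-bs)\varphi_b$, we have
$$\partial_\tau v^0+\big(H^0(e^{i\phi})+\tfrac12\phi'\DD\big)v^0=0.$$
By \eqref{norm} and \eqref{ric},
$$\rho(\tau):=-\frac d{d\tau}\log\|v^0\|=\frac{(\nu_R+1)(1+p)-\nu_I(1-p)}{2y(1+p^2)}-\frac12 .$$
In particular $\rho(T-\tau)=\rho(\tau)$, and by \eqref{ode}
\begin{equation}\label{rho}
\rho-\kappa\sqrt{\beta p}=\frac{1+p}{2y(1+p^2)}-\frac12+O(\beta^{-1/2}y^{-1}).
\end{equation}
Let $\Phi(\tau)=\int_0^\tau\rho$. Since $\artanh y-T/2=\log\big((1+y)/\sqrt{1+y^2}\big)$ is bounded, \eqref{ints} gives
\begin{equation}\label{Phi}
\Phi(T)=(\nu_R+1)\artanh y-\nu_I\arctan y-\frac T2=\frac{\nu_R}2J(T)+O(1).
\end{equation}

Put $e=v^0/\|v^0\|$ and $e^*(\tau)=\overline{e(T-\tau)}$. By \eqref{diff} and \eqref{small},
\begin{equation}\label{quasi}
e'+(\SL_\tau-\rho)e=g,\qquad\|g\|\le C\beta^{1/2}y^{-1}e^{-cy\sqrt\beta}\le\varepsilon:=Ce^{-c\beta^{1/3}},
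\end{equation}
where we used $y\ge c\beta^{-1/6}$. Complex conjugation changes $H(\zeta)$ into $H(\zeta)^*$ and $\DD$ into $-\DD$, and $\phi(T-\tau)=\phi(\tau)$. Therefore, with $g^*(\tau)=\overline{g(T-\tau)}$ and $\SL_\tau^*=H(e^{i\phi})^*+\frac12\phi'\DD$,
\begin{equation}\label{dual}
-(e^*)'+(\SL_\tau^*-\rho)e^*=g^*.
\end{equation}
Taking the real part of the inner product with the unit vector $e^*$, we get $R[e^*]\le\rho+\varepsilon$.

The functions $e$ and $e^*$ solve \eqref{quasi} and \eqref{dual} with zero right-hand sides when $H$ is replaced by $H^0$. So $\vartheta=\langle e,e^*\rangle$ does not depend on $\tau$. We evaluate it at $\tau=0$, where $b(0)=\gamma+i$ and $b(T)=\gamma-i$:
$$|\vartheta|=\frac{|\Gamma(\nu+1)\gamma^{-\nu-1}|}{\Gamma(\nu_R+1)\,y^{\nu_R+1}}=2^{-(\nu_R+1)/2}e^{\pi\nu_I/4}\frac{|\Gamma(\nu+1)|}{\Gamma(\nu_R+1)}.$$
This is independent of $T$. Since $|\nu|/\nu_R=\sqrt2+O(\beta^{-1})$ and $\arg\nu=\pi/4+O(\beta^{-1})$, Stirling's formula gives $|\vartheta|\to2^{-1/4}$. We may thus assume $|\vartheta|\ge1/2$.

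\smallskip\noindent\emph{Step 2: a gap.}
We claim that there is a piecewise constant function $m$ such that, for all orthonormal $w_1,w_2\in\mathcal Q$ and all $0\le\tau_1\le\tau_2\le T$,
\begin{equation}\label{gap}
R[w_1]+R[w_2]\ge2\rho(\tau)+m(\tau),\qquad\int_{\tau_1}^{\tau_2}m\ge\frac{\tau_2-\tau_1}3-C.
\end{equation}
Suppose $p(\tau)\ge1-\delta$, where $\delta$ is a small absolute constant. Then also $y\ge1-\delta$. So $\kappa$ is close to $2^{-1/2}$ and the right side of \eqref{rho} is close to $0$. As $\sqrt2-1>1/3$, \eqref{two} allows us to take $m=1/3$ at such times. At the other times, Lemma \ref{lem.rate} and \eqref{rho} allow $m=-C/y$. Since
$$1-p\le\frac{e^{-\tau}+e^{\tau-T}}{1-e^{-T}},$$
these other times have measure at most $C\min(T,1)\le C'y^2$. This proves \eqref{gap}. Taking $w_2=e^*$, we deduce
\begin{equation}\label{perp}
R[w]\ge(\rho+m-\varepsilon)\|w\|^2\qquad\text{for }w\in\mathcal Q,\ w\perp e^*.
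\end{equation}

\smallskip\noindent\emph{Step 3: times $T\le\beta$.}
Let $u\in\mathcal E$ with $\|u\|=1$, and let $v$ be given by Lemma \ref{lem.frame}. Put
$$F=e^{\Phi(\tau)}v,\qquad\xi=\langle F,e^*\rangle,\qquad w=F-\vartheta^{-1}\xi e .$$
Then $w\perp e^*$, $\|w\|\le3\|F\|$ and $F'+(\SL_\tau-\rho)F=0$. By \eqref{quasi} and \eqref{dual},
$$\xi'=-\langle F,g^*\rangle,\qquad w'+(\SL_\tau-\rho)w=-\vartheta^{-1}(\xi'e+\xi g).$$
With \eqref{perp} this gives
$$|\xi'|\le\varepsilon\|F\|,\qquad\frac12\frac d{d\tau}\|w\|^2\le-m\|w\|^2+C\varepsilon\|F\|\,\|w\|.$$
Using the second part of \eqref{gap}, we obtain
$$\|F(\tau)\|\le2|\xi(\tau)|+\|w(\tau)\|\le C+C\varepsilon\int_0^\tau\|F\|.$$
Since $\varepsilon T\le\varepsilon\beta\to0$, Gronwall's lemma gives $\|F\|\le C$ on $[0,T]$, and hence $\xi(T)=\xi(0)+o(1)$. If $u$ is chosen close to $e^*(0)$, then $\|F(T)\|\ge|\xi(T)|\ge1/2$. As $F(T)=e^{\Phi(T)}e^{-TH}u$ and $\mathcal E$ is dense, we conclude that $\|e^{-TH}\|\asymp e^{-\Phi(T)}$.

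By \eqref{Phi} and \eqref{eig}, this proves the proposition for $\beta^{-1/3}\le T\le\beta$. For $T\le\beta^{-1/3}$ the quantity $J(T)\Re z$ is bounded, and by contractivity $1\ge\|e^{-TH}\|\ge\|e^{-\beta^{-1/3}H}\|\ge c$.

\smallskip\noindent\emph{Step 4: times $T\ge\beta$.}
Write $\|u_1\wedge u_2\|^2$ for the Gram determinant of $u_1,u_2$. For two independent solutions given by Lemma \ref{lem.frame}, its logarithmic derivative is $-2(R[w_1]+R[w_2])$, where $w_1,w_2$ is an orthonormal basis of their span. By \eqref{gap} and density, for all $u_1,u_2\in L^2$,
$$\|e^{-TH}u_1\wedge e^{-TH}u_2\|\le Ce^{-2\Phi(T)-T/3}\|u_1\wedge u_2\|.$$
Let $\psi$ be a normalized eigenfunction of $H$ for $z$, and let $\Pi$ be the corresponding Riesz projection, of rank one. Since $(1-\Pi)\psi=0$, every $h$ satisfies
$$\|(1-\Pi)h\|\le2\|\Pi\|\operatorname{dist}(h,\C\psi)=2\|\Pi\|\,\|h\wedge\psi\|.$$
Apply this to $h=e^{-TH}u$ and write $\psi=e^{Tz}e^{-TH}\psi$. By \eqref{Phi} and \eqref{eig}, we find
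$$\|e^{Tz}e^{-TH}-\Pi\|\le C\|\Pi\|e^{2T\Re z-2\Phi(T)-T/3}\le\|\Pi\|e^{C\sqrt\beta-T/4}\le\tfrac12\|\Pi\|.$$
So $\|e^{-TH}\|\asymp\|\Pi\|e^{-T\Re z}$ for all $T\ge\beta$. In particular $\|e^{-TH}\|\asymp e^{-(T-\beta)\Re z}\|e^{-\beta H}\|$. Since $J(T)-J(\beta)=T-\beta+O(e^{-\beta})$, the proposition for $T\ge\beta$ follows from the case $T=\beta$.
\end{proof}

\subsection{End of the proof of the theorems}
On $Z_{k_0}$, the operator $\Ha$ is unitarily equivalent to the orthogonal sum of the $H_k$, $k\ge k_0$, and of their complex conjugates.

\begin{proof}[Proof of Theorem \ref{thm.res}]
Square \eqref{axis} and sum over the modes, using $\beta_k^{-1/6}\le\beta_1^{-1/6}$. This gives \eqref{res1}. The imaginary axis lies in the resolvent set, because the real part of $\Ha$ is at least $1/2$ on $Z_1$. So \eqref{res1} gives the lower bound in \eqref{res2}. The upper bound is the last assertion of Proposition \ref{prop.axis} with $k=k_0$.
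\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.spec} and \ref{thm.semi}]
Proposition \ref{prop.eig} gives \eqref{eig}, and thus $\Re z_{k_0,0}=\sqrt{\beta_{k_0}/2}+O(\alpha^{-1/2})$. For all $k>k_0$ we have $\sqrt{\beta_k/2}\ge\Re z_{k_0,0}+c\sqrt\alpha$. By Proposition \ref{prop.up}, the eigenvalues of these modes lie to the right of $z_{k_0,0}$, which proves \eqref{sigma}. The same proposition and the inequality $J(t)\ge c(t-1)$ give, for $k>k_0$ and large $\alpha$,
$$\|e^{-tH_k}\|\le e^{-\Sigma_{k_0}(\alpha)J(t)}\,e^{-c\sqrt\alpha J(t)+Ct}\le C'e^{-\Sigma_{k_0}(\alpha)J(t)}.$$
Together with Proposition \ref{prop.semi} for $k=k_0$, this proves \eqref{semi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Call $\mathcal N$ the supremum in the statement. For $0\le\eta<1$ we have $\sup_{t\ge0}(\eta t-J(t))=I(\eta)$, the supremum being attained at $t=2\artanh(\eta^2)$. Let $h=1/\log\alpha$. By \eqref{semi},
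$$\mathcal N\le C\int_0^\infty e^{\mu t-\Sigma J(t)}dt\le Ch^{-1}e^{\Sigma I((\mu+h)/\Sigma)}.$$
As $I'\le C\log\alpha$ on $[0,1-1/(2\Sigma)]$, the upper bound follows.

For the lower bound we use the Plancherel argument of \cite{HS}. Let $u\in D\cap Z_{k_0}$ with $\|u\|=1$, and let $F(t)=\min(1,\mu t)e^{\mu t}e^{-t\Ha}u$ for $t\ge0$, extended by zero. This function decays exponentially, and $\|F'+(\Ha-\mu)F\|_{L^2_t}\le e\sqrt\mu$. Hence $\|F\|_{L^2_t}\le e\sqrt\mu\,\mathcal N$. For $t\ge2/\mu$, restricting to $[t-1/\mu,t]$ and using contractivity gives $\|F\|_{L^2_t}\ge e^{-1}\mu^{-1/2}e^{\mu t}\|e^{-t\Ha}u\|$. Therefore, for all $t\ge0$,
$$e^{\mu t}\|e^{-t\Ha}\|_{\mathcal L(Z_{k_0})}\le e^2\max(1,\mu\mathcal N)\le e^2\,\Sigma\,\mathcal N,$$
where we used $\mathcal N\ge(\Sigma-\mu)^{-1}$. Apply \eqref{semi} and take the supremum over $t$. The last assertion holds because $I(\eta)$ is comparable to $\eta^3$ on $[0,1]$.
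\end{proof}

\section{Appendix}

\subsection{The complex Airy operator}\label{app.airy}
The operator $\mathcal A$ has compact resolvent and empty spectrum \cite[Chapter 14]{Hel}. After Fourier transformation $\mathcal A+\mu$ becomes $\xi^2+\mu-\partial_\xi$, whose inverse has the kernel
$$\mathbf 1_{\xi<\eta}\exp\big(-(\eta^3-\xi^3)/3-\mu(\eta-\xi)\big).$$
This kernel is nonnegative and decreases with $\mu$. So $\ai$ is nondecreasing. It is also positive and continuous, and $\ai(\mu)\ge\mu$ by accretivity. Hence $\ai(\mu)/\sqrt\mu$ tends to infinity as $\mu\to0$ and as $\mu\to\infty$, and the minimum in \eqref{defm} exists and is positive. Finally, $\ai(\mu)^2$ is the lowest eigenvalue of
$$(\xi^2+\mu+\partial_\xi)(\xi^2+\mu-\partial_\xi)=-\partial_\xi^2+(\xi^2+\mu)^2+2\xi,$$
and the corresponding eigenfunction is in the Schwartz class.

\subsection{An elementary inequality}
For $x>0$ put
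$$Q(x)=\frac{e^x-\cos x-\sin x}{4\sin^2(x/2)}\in(0,+\infty].$$

\begin{lem}\label{lem.Q}
We have $\displaystyle\vartheta_0:=\sup_{x>0}\frac{(x^2+7)^2}{56\,Q(x)}<1$.
\end{lem}

\begin{proof}
The quotient is continuous, and tends to $7/8$ at $0$ and to $0$ at infinity. So it suffices to prove $Q(x)>(x^2+7)^2/56$ for each $x>0$. For $x\ge6$ this follows from $Q\ge(e^x-2)/4$: indeed $14(e^x-2)/(x^2+7)^2$ is increasing there and exceeds $1$ at $x=6$.

For $x<6$, the two series
\begin{align*}
\frac{e^x-\cos x-\sin x}{x^2}&=1+\frac x3+\frac{x^4}{360}+\frac{x^5}{2520}+\cdots,\\
\frac{x^2}{4\sin^2(x/2)}&=1+\frac{x^2}{12}+\frac{x^4}{240}+\frac{x^6}{6048}+\cdots
\end{align*}
converge and have nonnegative coefficients. Multiplying them,
$$Q\ge1+\frac x3+\frac{x^2}{12}+\frac{x^3}{36}+\frac{x^4}{144}+\frac{x^5}{560}+\frac{x^6}{2520}.$$
Replacing $560$ by $576$, we obtain
$$Q-\frac{(x^2+7)^2}{56}\ge\frac{x(x-4)^2}{48}+\frac{x^3(x-2)^2}{576}+\frac{x^6-10x^4+315}{2520}.$$
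This is positive, because $x^6-10x^4\ge-4000/27$.
\end{proof}

\subsection{Proof of Lemma \ref{lem.pos}}\label{app.pos}
\emph{Step 1: the local part.} Let $h_0=-\Im\sigma$. For $0\le\phi\le\pi/4$, the inequality $\sin(\phi+t)\le\sin\phi+t\cos\phi$, $t\ge0$, gives
$$h_0(se^{i\phi})=\frac{\sin\phi-e^{-s\cos\phi}\sin(\phi+s\sin\phi)}s\ge\sin\phi\,\frac{1-(1+s\cos\phi)e^{-s\cos\phi}}s .$$
For $s\le1$, the Taylor series of $\sigma$ and $|\sin n\phi|\le n\sin\phi$ give $h_0(se^{i\phi})=\sin\phi\,(s/2+O(s^2))$. So $h_0(se^{i\phi})\ge\sin\phi\,V(s)$ for suitable $c_0,C_0$. This proves the lemma for $k=1$. From now on $k\ge2$.

\smallskip\noindent\emph{Step 2: the angle $\pi/4$.} Let $\zeta_0=e^{i\pi/4}$ and $x=s/\sqrt2$, so that $\zeta_0s=x+ix$ and $r^2=4\sqrt2\,x$. The self-adjoint operator $\Im N(\zeta_0)$ has kernel
$$K_k(r,r')\,e^{-(x+x')/2}\sin\Big(\frac\pi4-\frac{x+x'}2\Big).$$
We use the identity $\sin\phi\,\sin(\phi-t-t')=\sin(\phi-t)\sin(\phi-t')-\sin t\,\sin t'$. Since $K_k\ge0$, it gives
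$$\Im N(\zeta_0)\ge-\sqrt2\,hK_kh,\qquad h=e^{-x/2}\sin(x/2).$$
Also $h_0(\zeta_0s)=e^{-x}(e^x-\cos x-\sin x)/(2x)$, so that
\begin{equation}\label{ratio}
\sqrt2\,r^2h^2=\frac{4x^2}{Q(x)}\,h_0(\zeta_0s)\le\vartheta_0\,W(x)\,h_0(\zeta_0s),\qquad W(x)=\frac{224x^2}{(x^2+7)^2}.
\end{equation}

The positive function $\psi=r^{1/2}x/(x^2+7)$ satisfies $A_2\psi=r^{-2}W\psi$. Indeed, in the variable $t=\log(x/\sqrt7)$ this is the identity $(-4\partial_t^2+4)\operatorname{sech}t=8\operatorname{sech}^3t$. Hence $A_k\ge A_2\ge W/r^2$ as quadratic forms. We also have $A_k\ge4/r^2$. By Lemma \ref{lem.Q} we can choose $\delta>0$ with $\vartheta_1:=\vartheta_0/(1-\delta)<1$. Then
$$A_k\ge\frac{(1-\delta)W+4\delta}{r^2},\qquad\text{so}\qquad\sqrt2\,hK_kh\le n(s):=\frac{\sqrt2\,r^2h^2}{(1-\delta)W+4\delta}.$$
We have shown that
\begin{equation}\label{ray}
-\Im B(\zeta_0)\ge h_0(\zeta_0s)-n(s).
\end{equation}
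The function $n$ does not depend on $k$. By \eqref{ratio} and $|h|\le\frac x2e^{-x/2}$, it satisfies
\begin{equation}\label{n}
0\le n(s)\le\vartheta_1h_0(\zeta_0s),\qquad n(s)\le C\min(s^3,s^{-3}).
\end{equation}

\smallskip\noindent\emph{Step 3: the maximum principle.} Let $\tilde n$ be the bounded harmonic function in the sector $0<\arg\zeta<\pi/4$ that vanishes on $\R_+$ and satisfies $\tilde n(\zeta_0s)=n(s)$. For $u\in L^2$, the function
$$\zeta\longmapsto-\Im\langle B(\zeta)u,u\rangle-\int_0^\infty(h_0-\tilde n)(\zeta s)\,|u|^2dr$$
is bounded and harmonic in this sector, and continuous up to its sides. It vanishes on $\R_+$, where $B(\zeta)$ is self-adjoint. It is nonnegative on $\zeta_0\R_+$, by \eqref{ray} and conjugation by $U(\varrho)$. By the Phragm\'en--Lindel\"of principle it is nonnegative throughout the sector.

The functions $h_0(se^{i\phi})$ and $s^{\pm3}\sin3\phi$ are harmonic and nonnegative in the sector. So the same principle and \eqref{n} give
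$$\tilde n\le\vartheta_1h_0,\qquad\tilde n(se^{i\phi})\le C\min(s^3,s^{-3})\sin\phi .$$
With Step 1, it follows that $(h_0-\tilde n)(se^{i\phi})\ge\sin\phi\,V(s)$, after decreasing $c_0$ and increasing $C_0$. This proves the lemma.\qed

\begin{thebibliography}{99}
\bibitem{AC} J. Aguilar and J.-M. Combes, \emph{A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. \textbf{22} (1971).
\bibitem{AV} A. Aleman and J. Viola, \emph{On weak and strong solution operators for evolution equations coming from quadratic operators}, J. Spectr. Theory \textbf{8} (2018).
\bibitem{AS} A. Arnal and P. Siegl, \emph{Resolvent estimates for one-dimensional Schr\"odinger operators with complex potentials}, arXiv:2203.15938.
\bibitem{Deng} W. Deng, \emph{Pseudospectrum for Oseen vortices operators}, Int. Math. Res. Not. (2013); arXiv:1109.4798.
\bibitem{DG} M. Donati and T. Gallay, \emph{Fast relaxation of a viscous vortex in an external flow}, arXiv:2503.20643.
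\bibitem{GGN} I. Gallagher, T. Gallay and F. Nier, \emph{Spectral asymptotics for large skew-symmetric perturbations of the harmonic oscillator}, Int. Math. Res. Not. (2009), 2147--2199.
\bibitem{Ga12} T. Gallay, \emph{Stability and interaction of vortices in two-dimensional viscous flows}, arXiv:1203.0846.
\bibitem{Ga18} T. Gallay, \emph{Enhanced dissipation and axisymmetrization of two-dimensional viscous vortices}, Arch. Ration. Mech. Anal. \textbf{230} (2018); arXiv:1707.05525.
\bibitem{GW} T. Gallay and C. E. Wayne, \emph{Global stability of vortex solutions of the two-dimensional Navier--Stokes equation}, Comm. Math. Phys. \textbf{255} (2005), 97--129.
\bibitem{Hel} B. Helffer, \emph{Spectral theory and its applications}, Cambridge University Press, 2013.
\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{From resolvent bounds to semigroup bounds}, arXiv:1001.4171.
\bibitem{HSS} F. H\'erau, J. Sj\"ostrand and C. Stolk, \emph{Semiclassical analysis for the Kramers--Fokker--Planck equation}, Comm. Partial Differential Equations \textbf{30} (2005).
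\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1995.
\bibitem{LWZ} T. Li, D. Wei and Z. Zhang, \emph{Pseudospectral and spectral bounds for the Oseen vortices operator}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020); arXiv:1701.06269.
\bibitem{Mae} Y. Maekawa, \emph{Spectral properties of the linearization at the Burgers vortex in the high rotation limit}, J. Math. Fluid Mech. \textbf{13} (2011).
\bibitem{PP} A. Prochazka and D. I. Pullin, \emph{On the two-dimensional stability of the axisymmetric Burgers vortex}, Phys. Fluids \textbf{7} (1995), 1788--1790.
\bibitem{Wei} D. Wei, \emph{Diffusion and mixing in fluid flow via the resolvent estimate}, Sci. China Math. \textbf{64} (2021).
\end{thebibliography}

\end{document}
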